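\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\HML}{\mathbf{HML}}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\mathfrak l}
\newcommand{\LG}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Approximation and interpolation by Hamiltonian-minimal Lagrangian tori in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We prove that the Hamiltonian-minimal Lagrangian tori in $\CP^2$ given by theta functions of smooth spectral curves reproduce every local solution with non-zero mean curvature. They do so approximately on compact sets, and exactly, to any finite order, at finitely many points.

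Following Oh \cite{O}, we call a Lagrangian surface Hamiltonian-minimal (an $\HML$-surface) when its area is stationary under Hamiltonian deformations. In $\CP^2$ this means that the Lagrangian angle $\beta$ is harmonic. The mean curvature is $H=J\nabla\beta$. So near a point where $H\ne0$, and globally on the universal cover of a torus, there is a conformal coordinate $z=x+iy$ with
$$
 \beta=ax+by,\qquad a,b\in\R .
$$

The main theorem of Mironov \cite{M} gives sufficient conditions under which the values of a Baker--Akhiezer function at three points of a spectral curve define a conformal Lagrangian map with linear $\beta$. It does not say which surfaces arise, and the periodicity problem is left open there. H\'elein and Romon \cite{HR1}, \cite{HR2} found a Lax representation and proved that $\HML$-tori are of finite type (see also \cite{Ma}). Hunter and McIntosh \cite{HM} classified non-minimal $\HML$-tori by spectral data subject to a periodicity condition. They did not solve this condition in genus $\geq4$, and they left open whether the tori can have branch points. For minimal Lagrangian tori, Carberry and McIntosh \cite{CM} found periodic spectral curves of every even genus. Density theorems inside a class of globally defined solutions are known for the sinh-Gordon equation \cite{CS}, \cite{Kl}. For minimal surfaces in $\R^n$ there is a theory of approximation and interpolation by non-compact surfaces \cite{AFL}.

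Our main result, theorem 2, is a converse to the construction by Baker--Akhiezer functions in which the periodicity condition is satisfied as well. Fix $(a,b)\neq(0,0)$, and let $f$ be a conformal Lagrangian map with $\beta=ax+by$, defined on an arbitrary open set $\D\subset\C$. Then {\it $f$ is a $C^\infty$ limit of doubly periodic maps with the same $\beta$ if and only if it extends across the holes of $\D$}. In particular, no condition is needed when the components of $\D$ are simply connected. The approximating tori have lifts to $S^5$ of the form
$$
 \varphi^j=\alpha_je^{i\beta/2}\psi(z,Q_j),\qquad j=1,2,3,
$$
where $\psi$ is a two-point Baker--Akhiezer function on a smooth curve. {\it Their conformal type can be prescribed. They can be required either to be immersed, or to have the same jets as $f$, of any given order, on any given finite set.} It follows that $\HML$-tori can have branch points of arbitrary orders, which answers the question in \cite{HM}.

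The proof has three parts. First, we describe $f$ by a holomorphic potential, as in \cite{DPW}, \cite{HR1}, and replace it by a potential independent of $z$, of the kind studied in \cite{BP}. The tool is averaging with an exponentially small remainder, an idea due to Neishtadt \cite{N}; related Gevrey estimates appear in Domrin's local inverse scattering \cite{D}. Second, we change this potential near the unit circle of the spectral parameter so that it acquires a smooth compact spectral curve, and we solve the periodicity condition. As in \cite{CM} we open nodes, but our nodes lie off the real locus. Third, we correct the jets. The periodicity condition leaves almost no freedom to move the curve continuously, so we choose the curve in advance in such a way that its isospectral deformations move the jets in all directions.

Section 2 contains the equations and the necessity of the extension condition. Section 3 contains the main theorem, and section 4 gives examples.

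We do not prove that a torus with prescribed jets can also be kept unbranched away from the region of approximation. Nor do we treat annuli on which $dz$ has a non-zero period.

\section{Equations of Hamiltonian-minimal Lagrangian surfaces in $\CP^2$}
From now on $\beta=ax+by$ and
$$
 m=\frac i2\beta_z=\frac{b+ia}{4}\neq0 .
$$
For an open set $\D\subset\C$, let $\HML(\D)$ be the set of smooth maps $f:\D\to\CP^2$ having local lifts $\varphi$ to $S^5\subset\C^3$ with
\begin{equation}\label{leg}
\begin{gathered}
 \langle\varphi,\varphi_x\rangle=\langle\varphi,\varphi_y\rangle=\langle\varphi_x,\varphi_y\rangle=0,\\
 |\varphi_x|^2=|\varphi_y|^2=2\rho,\qquad \det(\varphi,\varphi_x,\varphi_y)=2\rho e^{i\beta}.
\end{gathered}
\end{equation}
As in \cite{HM}, zeros of $\rho$ (branch points) are allowed. A constant added to $\beta$ can be absorbed in the phase of $\varphi$, so this class is invariant under translations of $z$ and under $U(3)$. The Schr\"odinger equation of \cite[lemma 2]{M} reads
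\begin{equation}\label{schr}
 \varphi_{z\bar z}=m\varphi_{\bar z}-\bar m\varphi_z-\rho\varphi .
\end{equation}
Hence $\varphi$ is real analytic, and a lift exists on every simply connected domain.

Let $\hat\D$ be the union of $\D$ and all compact components of $\C\setminus\D$. It is an open set with simply connected components.

\begin{lemma}\label{ext}
If maps $f_n\in\HML(\C)$ converge to $f$ in $C^\infty$ on compact subsets of $\D$, then $f$ extends to a map in $\HML(\hat\D)$.
\end{lemma}
{\it Proof of lemma \ref{ext}.} Put $q=\langle\varphi_{zz},\varphi_{\bar z}\rangle$. By (\ref{schr}),
$$
 \langle\varphi_{zz\bar z},\varphi_{\bar z}\rangle=m^2\rho-\bar mq,\qquad
 \langle\varphi_{zz},\varphi_{z\bar z}\rangle=\bar mq-m(\rho_z+m\rho).
$$
So $q_{\bar z}=-m\rho_z$ and $\rho=(z\rho)_z+(zq/m)_{\bar z}$. Every point of $\hat\D$ is surrounded by a smooth Jordan curve in $\D$. By the Stokes formula, the lifts $\varphi_n$ have locally bounded energy in $\hat\D$.

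In real components (\ref{schr}) has the form $-\Delta\varphi=\Theta\cdot\nabla\varphi+w$, where $\Theta^{jk}=\varphi^j\nabla\varphi^k-\varphi^k\nabla\varphi^j$ and $|w|\leq C|\nabla\varphi|$. We use \cite[theorem 1.1]{ST}: if $\Theta\in L^2$ is skew-symmetric and $w\in L^p$, $1<p<2$, then a $W^{1,2}$ solution lies in $W^{2,p}_{loc}$, and its interior $W^{2,p}$ norm is at most $C(\|w\|_{p}+\|\varphi\|_{1})$ when $\|\Theta\|_2$ is small. Take $p=3/2$ and apply linear elliptic estimates. A subsequence of $\varphi_n$ then converges in $C^\infty$ outside the discrete subset of $\hat\D$ where energy concentrates.

The limit is bounded and has locally finite energy. Since points have zero capacity, it is a weak solution on all of $\hat\D$. It is smooth by the same theorem, and it satisfies (\ref{leg}) by continuity. \done

We now recall the Lax representation of \cite{HR1}, \cite{HR2}. Number the basis vectors of $\C^3$ by $0,1,2$, let $E_{jk}$ be the matrix units, and put
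$$
 \vartheta(X)=-J_0X^{\top}J_0^{-1},\quad J_0=E_{00}+E_{12}-E_{21},\qquad D=\tfrac13\,{\rm diag}(-2,1,1).
$$
Let $\g_j\subset sl(3,\C)$ be the eigenspace of $\vartheta$ with eigenvalue $i^j$. With respect to $\C^3=\C\oplus\C^2$, the space $\g_0=sl(2,\C)$ is the lower diagonal block, $\g_2=\C D$, and $\g_1\oplus\g_{-1}$ consists of the off-diagonal blocks. The space $\g_{-1}$ is spanned by $E_{10}+iE_{02}$ and $E_{20}-iE_{01}$. We have $[\g_{-1},\g_j]=\g_{j-1}$ for all $j$, and $\ad D$ maps $\g_{\pm1}$ isomorphically onto $\g_{\mp1}$.

Let $\la$ be the Banach Lie algebra of loops $X=\sum X_j\lambda^j$, $|\lambda|=1$, with $X_j\in\g_j$ and $\|X\|=\sum|X_j|<\infty$. Such loops are {\it twisted}: $X(i\lambda)=\vartheta X(\lambda)$. Let $\la^+$ consist of the loops without negative powers. Let $\LG\supset\LG^+$ be the corresponding groups of twisted loops in $SL(3,\C)$. The group $\LG$ is connected, because $SL(3,\C)$ is simply connected.

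Every $\Phi\in\LG$ has a unique decomposition
$$
 \Phi=FB,
$$
where $F\in\LG$ is unitary, $B\in\LG^+$, and $B|_{\lambda=0}$ is positive definite (see \cite{CG}, \cite{DPW}). The factors depend real analytically on $\Phi$, and they are real analytic in $\lambda$ if $\Phi$ is.

Put $A=\lambda^{-2}mD$. A {\it holomorphic frame} is a holomorphic map $\Phi:\D\to\LG$ whose {\it potential} $\xi=\Phi^{-1}\Phi_z$ takes values in $A+\lambda^{-1}\g_{-1}+\la^+$. Let $f_\Phi(z)\in\CP^2$ be the line spanned by the first column of $F(z)|_{\lambda=1}$. A {\it gauge transformation} $\Phi\mapsto\Phi G$, with $G:\D\to\LG^+$ holomorphic, does not change $f_\Phi$. The next lemma is the Weierstrass representation of \cite{HR1}, \cite{DPW}.

\begin{lemma}\label{dpw}
For every holomorphic frame, $f_\Phi\in\HML(\D)$. The branch points are the zeros of the coefficient of $\lambda^{-1}$ in $B\xi B^{-1}$. If $\D$ is simply connected, then every $f\in\HML(\D)$ equals $f_\Phi$ for a frame with potential in $A+\la^+$.
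\end{lemma}
{\it Proof of lemma \ref{dpw}.} Let $F$ be an $SU(3)$-valued function with first column $e^{-i\beta/3}\varphi$. Conditions (\ref{leg}) are equivalent to $F^{-1}F_z=mD+U_{-1}+U_0$ with $U_j\in\g_j$. Indeed, this condition is invariant under right multiplication by $SU(2)$-valued functions. Where $\rho\neq0$ it is checked on
$$
 F=e^{-i\beta/3}(\varphi,\ \rho^{-1/2}\varphi_z,\ -i\rho^{-1/2}\varphi_{\bar z}),
$$
for which $U_{-1}=\sqrt\rho\,(E_{10}+iE_{02})$. Since $D$ commutes with $\g_0$, the system
\begin{equation}\label{lax}
 F^{-1}F_z=U=A+\lambda^{-1}U_{-1}+U_0,\qquad F^{-1}F_{\bar z}=-U^*
\end{equation}
is compatible for all $|\lambda|=1$. So $F$ is the value at $\lambda=1$ of a unitary $\LG$-valued solution of (\ref{lax}).

On a simply connected domain the equation $G_{\bar z}=U^*G$ has an $\LG^+$-valued solution (\cite{DPW}; local solutions are glued by the Oka principle \cite{Bu}). Then $FG$ is a holomorphic frame. A gauge transformation $\exp(\lambda Y(z))$, $Y\in\g_1$, removes the term with $\lambda^{-1}$ from its potential.

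Conversely, if $\Phi=FB$ is a holomorphic frame, then $F^{-1}F_{\bar z}=-B_{\bar z}B^{-1}\in\la^+$ and $F^{-1}F_z=B\xi B^{-1}-B_zB^{-1}$. Unitarity of $F$ gives (\ref{lax}). \done

We say that frames {\it approximate} $\Phi$ on a set if, after gauge transformations, they converge to $\Phi$ uniformly on it. The corresponding maps then converge to $f_\Phi$ in $C^\infty$ in the interior of the set. Approximation can be checked on a small circle in the $\lambda$-plane.

\begin{lemma}\label{loc}
Let $\Phi,\Psi$ be frames that extend holomorphically to $0<|\lambda|<1$. Suppose that $\Phi^{-1}\Psi=WG$ on a circle $|\lambda|=r\leq1/2$, where $G$ is twisted, has determinant $1$ and is holomorphic in $z$ and in $|\lambda|\leq r$, and where $|W-I|\leq\delta\leq1/2$. Then $\Psi$ is a gauge transform of $\Phi W_-$, where $\|W_--I\|\leq C\delta$ and $C$ is an absolute constant.
\end{lemma}
{\it Proof of lemma \ref{loc}.} Let $\pi_-$ be the projection onto negative powers of $\lambda$ in $L^2$ of the circle $|\lambda|=r$ with normalized measure. By contraction, the equation $w=-\pi_-((I+w)(W-I))$ has a unique solution. It is twisted, holomorphic in $z$, and of norm $O(\delta)$.

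The function $I+w$ is holomorphic outside the circle, and $(I+w)W$ is holomorphic inside. Their determinants agree on the circle, so both equal $1$. Put $W_-=(I+w)^{-1}$. Then $W_-^{-1}\Phi^{-1}\Psi\in\LG^+$, and the coefficient of $\lambda^{-j}$ in $w$ is $O(\delta r^j)$. \done

\section{Main Theorem}
\subsection{Spectral data and the Baker--Akhiezer function}
Put $\nu=\lambda^2$ and $w=\lambda^4$. Let $\eta\in A+\la^+$ and $g\in\LG$ be real analytic loops. The characteristic polynomial of $\eta$ depends only on $\nu$, and its roots change sign with $\nu$. So its discriminant is a function of $w$. We call $(g,\eta)$ {\it spectral data} if the following conditions hold.

{\bf 1)} On $|\nu|=1$ the eigenvalues of $\eta$ are distinct, and they are permuted cyclically when $\nu$ goes round this circle. The winding number of the discriminant along $|w|=1$ is $h-1$, where $h\geq3$.

{\bf 2)} The constant term $\eta_0\in sl(2,\C)$ is not nilpotent, and the zeros of the discriminant in $0<|w|<1$ are simple.

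{\bf 3)} The matrix $g\eta g^{-1}$ is normal for $|\lambda|=1$.

Let $\Gamma_+$ be the curve $\det(k-\eta)=0$, $0<|\nu|\leq1$, completed over $\nu=0$. It is a smooth connected surface with one boundary circle and with the involution $\sigma(\nu,k)=(-\nu,-k)$. Over $\nu=0$ there are three points $P_1$, $R$, $\sigma R$, and $P_1$ is the only fixed point of $\sigma$. The function
$$
 k_1=k-\frac{m}{3\nu}
$$
has a single pole, at $P_1$, with principal part $-m/\nu$.

The discriminant has a double pole at $w=0$. So $\Gamma_+/\sigma$ is a three-sheeted cover of the $w$-disc, simply branched over $0$ and over $h+1$ other points. Hence $b_1(\Gamma_+/\sigma)=h$ and $b_1(\Gamma_+)=2h$. The {\it spectral curve} $\Gamma$ is the double of $\Gamma_+$. It has genus $2h$, and $\Gamma/\sigma$ has genus $h$. Let $\tau$ be the antiholomorphic involution of the double, let $P_2=\tau P_1$, and let $Q_1,Q_2,Q_3$ be the points over $\nu=1$.

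Let $\Pi(P)$ be the eigenprojection of $\eta(\lambda)$ belonging to a point $P$ over $\lambda^2$. Its entry $\Pi_{00}$ does not depend on the sign of $\lambda$. For a function $\chi$ on $\Gamma_+$ or on its boundary, put $\chi(\eta)=\sum\chi(P)\Pi(P)$, the sum being over the fibre. The projections are holomorphic at $\lambda=0$ and have simple poles at the ramification points. So $\chi(\eta)$ is holomorphic in the disc whenever $\chi$ is holomorphic on $\Gamma_+$.

For $T\in\C$, let $u_T$ be the harmonic function on $\Gamma_+\setminus P_1$ that vanishes on the boundary and for which $u_T-\re(Tk_1)$ is bounded. Put $dp_T=2\partial u_T$. This form is odd under $\sigma$. Its integrals over classes $c\in H_1(\Gamma_+,\{Q_1,Q_2,Q_3\};\Z)$ are imaginary and $\R$-linear in $T$, so
$$
 \int_cdp_T=2i\im(T\,\U(c)),\qquad \U(c)\in\C .
$$
Note that $\U\neq0$. Otherwise the $p_T$ would extend to meromorphic functions on $\Gamma$, and a linear combination of $p_1$ and $p_i$ would have degree one.

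The next theorem is the construction of \cite{HM}, written with a Baker--Akhiezer function of Veselov--Novikov type \cite{VN}, as in \cite{M}. We prove it in the form that we need.

\begin{theorem}\label{ba}
Let $(g,\eta)$ be spectral data, $\Phi=ge^{z\eta}$ and $f=f_\Phi$. A number $T$ is a period of $f$ if and only if
\begin{equation}\label{per}
 \im(T\,\U(c))\in\pi\Z\quad\mbox{for all } c.
\end{equation}
After a translation of $z$ and a unitary transformation, the lift of $f$ is
\begin{equation}\label{phi}
 \varphi^j=\alpha_je^{i\beta/2}\psi(z,Q_j),\qquad j=1,2,3.
\end{equation}
Here $\alpha_j$ are constants, $\psi$ is meromorphic on $\Gamma\setminus\{P_1,P_2\}$ with poles in a fixed non-special divisor $\gamma$ of degree $2h$, and
$$
 \psi=e^{k_1z}(1+O(k_1^{-1}))\ \mbox{ at }P_1,\qquad \psi=e^{k_2\bar z}(1+O(k_2^{-1}))\ \mbox{ at }P_2,
$$
where $k_2=\overline{k_1\circ\sigma\tau}$. Thus $\psi$ is a two-point Baker--Akhiezer function and is expressed through the theta function of $\Gamma$.
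\end{theorem}
{\it Proof of theorem \ref{ba}.} Suppose that (\ref{per}) holds. Then $\mu=\exp\int_{Q_1}^Pdp_T$ is single-valued, $|\mu|=1$ on the boundary, and $\mu(Q_j)=1$. The function $\chi=e^{Tk_1}/\mu$ is holomorphic and has no zeros on $\Gamma_+$. Therefore $\Phi(z+T)=M\Phi(z)G$, where
$$
 M=e^{(mT/\nu-\overline{mT}\nu)/3}\,g\mu(\eta)g^{-1},\qquad G=e^{\overline{mT}\nu/3}\chi(\eta).
$$
The loop $M$ is unitary by 3), and it is scalar at $\lambda=1$. The loop
$$
 F(z+T)^{-1}MF(z)=B(z+T)G^{-1}B(z)^{-1}
$$
is unitary, and it is holomorphic and invertible in the disc. So it equals its value at $\lambda=0$, which is block diagonal. Hence $f(z+T)=f(z)$.

Conversely, let $T$ be a period. By (\ref{lax}), $F(z+T)=MF(z)\kappa(z)$, where $\kappa\in SU(2)$ and $M$ is a unitary loop. If $f$ is not constant, we can take $M$ to be scalar at $\lambda=1$. The loop $G(z)=\Phi(z)^{-1}M^{-1}\Phi(z+T)$ lies in $\LG^+$ and equals $e^{-z\eta}G(0)e^{z\eta}$. As it has no essential singularity at $\lambda=0$, the loop $G(0)$ commutes with $\Pi(P)$ for $P$ near $P_1$, and hence for all $P$. So $G(0)=\chi_1(\eta)$, where $\chi_1$ is holomorphic without zeros, and the eigenvalues of $M$ are the values of $e^{Tk}/\chi_1$. It follows that
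$$
 dp_T=d\log\bigl(e^{Tk_1+\overline{mT}\nu/3}/\chi_1\bigr).
$$
If $f$ were constant, the periods of every $dp_T$ over closed cycles would lie in $2\pi i\Z$ and hence vanish, which we have excluded. So $f$ is not constant, and (\ref{per}) follows.

Next put $\tilde\Pi=B\Pi B^{-1}=F^{-1}g\Pi g^{-1}F$. It is Hermitian on the boundary, so it extends to $\Gamma$ by $\tilde\Pi(\tau P)=\tilde\Pi(P)^*$. The form
\begin{equation}\label{om}
 \omega=\tilde\Pi_{00}\,\frac{d\nu}{\nu}
\end{equation}
is $\sigma$-invariant, and $\omega/i\geq0$ on the boundary. Its only poles are simple poles at $P_1$ and $P_2$, with residues $\pm1$.

The map $f$ is analytic, Lagrangian and non-constant, so its image is not contained in a union of complex lines. After a translation we may therefore assume that $\tilde\Pi_{00}(Q_j)\neq0$ at $z=0$. Let $\ell$ and $e$ be a local non-vanishing eigenrow and eigencolumn of $\tilde\Pi$ at $z=0$, and put
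$$
 \psi(z,P)=e^{(\bar m\bar z\nu-mz/\nu)/3}\,\frac{(\ell\,F(0)^{-1}F(z))_0}{\ell_0}.
$$
Since $mz-\bar m\bar z=i\beta/2$, formula (\ref{phi}) holds in the orthonormal eigenbasis at $\lambda=1$. On $\Gamma_+$ we have
$$
 \psi=e^{k_1z+\bar m\bar z\nu/3}\,(\ell\,B(0)B(z)^{-1})_0/\ell_0 .
$$
Twisting and unitarity give $\psi(z,\sigma\tau P)=\overline{\psi(z,P)}$. This proves both expansions.

The poles of $\psi$ lie in the zero divisor $\gamma$ of $\ell_0$. (At $R$ and $\sigma R$ the entries $\ell_0$, $e_0$ are odd in $\lambda$, and we first divide them by $\lambda$; similarly over $\nu=\infty$.) Now $\omega=e_0\ell_0\,d\nu/(\nu\,\ell e)$, where $\ell e$ has simple zeros exactly at the ramification points. Both $\sigma$ and $\tau$ exchange eigenrows and eigencolumns. So
$$
 (\omega)_0=\gamma+\sigma\gamma=\gamma+\tau\gamma,\qquad \deg\gamma=2h.
$$
If a meromorphic function $\chi$ has poles in $\gamma$ and $\chi(P_1)=0$, then $\chi\,\overline{\chi\circ\tau}\,\omega$ is holomorphic on $\Gamma_+$. Hence $\int_{\partial\Gamma_+}|\chi|^2\omega=0$ and $\chi=0$. So $\gamma$ is non-special. \done

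{\bf Remark.} {\it In \cite{M} the exponents are $k_1x$, $k_2y$, and $\tau$ fixes $P_1,P_2$. These conditions have to be changed to obtain tori. Indeed, in the notation of \cite{M}, uniqueness of $\psi$ gives
$$
 \psi_{xy}=(\log f_1)_y\psi_x+(\log f_2)_x\psi_y,
$$
and the hypotheses of the main theorem there make $f_1,f_2$ real. So the second fundamental form vanishes on $(\partial_x,\partial_y)$. By the symmetry of the cubic form and the Gauss equation, the curvature equals $1$. This excludes immersed tori.}

\subsection{Periods and branch points}

\begin{lemma}\label{dense}
Let $\eta$ satisfy 1), and let $\Lambda\subset\C$ be a lattice. By adding to $\eta$ an arbitrarily small polynomial from $\la^+$, we can arrange that 2) holds and that the solutions of (\ref{per}) form a lattice similar to $\Lambda$.
\end{lemma}
{\it Proof of lemma \ref{dense}.} First make $\eta_0$ non-nilpotent. Polynomials in $\la^+$ without constant term take arbitrary values at finitely many points with distinct $w\neq0$. So, by Sard's theorem, a generic perturbation misses the singular locus of the discriminant hypersurface in $sl(3,\C)$ and is transversal to the rest of it. This gives 2). For the same reason, further small perturbations move the $h+1$ non-zero branch points independently.

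The homomorphism $\U$ vanishes on $\sigma$-invariant closed cycles, and the quotient by these is a free abelian group of rank $h+2$. The point $[\U]\in\CP^{h+1}$ depends only on the cover $\Gamma_+/\sigma$ of the $w$-disc. The form $dp_T$ is the differential on $\Gamma$ with given principal parts and imaginary periods. Hence, as the branch points move, $[\U]$ defines a real analytic map on the universal cover of the configuration space of $h+1$ points in the punctured disc. We claim that its image has an interior point.

Assume this for the moment. By Sard's theorem and analyticity, the map is a local diffeomorphism on a dense set. The classes of homomorphisms $\U_0:\Z^{h+2}\to\bar\Lambda$ are dense in $\CP^{h+1}$. So are the classes of surjective ones. To see this, choose a basis whose first two vectors lie in $\ker\U_0$, let $\U_1:\Z^{h+2}\to\bar\Lambda$ map these two vectors to a basis of $\bar\Lambda$, and take $n\U_0+\U_1$ with $n$ large. Thus we can arrange that the image of $\U$ is a complex multiple of $\bar\Lambda$. Then the solutions of (\ref{per}) form a complex multiple of $\Lambda$.

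To prove the claim, we first move the branch points together in pairs. The monodromy of the cover is a sequence of transpositions $t_0,t_1,\dots,t_{h+1}\in S_3$, where $t_0$ belongs to $w=0$. Their product is a 3-cycle, so $h=2N$ is even. Hurwitz moves on two distinct adjacent transpositions can make the second one equal to any transposition. So among any three adjacent ones we can create an equal adjacent pair. Such a pair can be moved past the other entries without changing them. Hence $t_1,\dots,t_{h+1}$ can be arranged as one transposition followed by $N$ equal pairs.

Bring the branch points of each pair close together. Then $\Gamma_+$ is obtained from the disc $|\zeta|\leq1$, with
$$
 \nu=\zeta\,\frac{\zeta^2-d}{1-\bar d\zeta^2},\qquad 0<|d|<1,\qquad\sigma\zeta=-\zeta,
$$
by cross-gluing pairs of sheets along short slits $\pm[\nu_j-\delta_j,\nu_j+\delta_j]$, $j=1,\dots,N$. Let $\zeta_j^\pm$ be the preimages of $\nu_j$ on the two glued sheets. By a further deformation we may assume that the $\nu_j$ lie near fixed non-zero points with distinct squares, and that $d$ is as small as we wish.

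Put $\delta_j=e^{-s_j/\varepsilon}$, where $\re s_j>0$, and let $\varepsilon\to+0$. All limits below are locally uniform in $(d,\nu_j,s_j)$. After multiplying $\U$ by a constant, we may take the principal part of $k_1$ to be $1/\zeta$. Then, away from $0$ and $\pm\zeta_j^\pm$,
$$
 u_T\to\re p^0_T,\qquad p_T^0=T/\zeta-\bar T\zeta .
$$
Indeed, let $C_\varepsilon$ be the maximum of $|u_T|$ on a small fixed circle about $\zeta=0$. By the maximum principle, $|u_T|\leq C_\varepsilon$ outside this circle and $|u_T-\re(T/\zeta)|\leq C_\varepsilon+O(1)$ inside it. If $C_\varepsilon$ were unbounded, a subsequence of $u_T/C_\varepsilon$ would tend to a non-zero bounded harmonic function on a punctured disc with zero boundary values, which is impossible. So $C_\varepsilon$ is bounded, and every limit of $u_T$ equals $\re p_T^0$.

Fix $j$ and omit this index. On the neck use the coordinate $t$ given by $\nu-\nu_j=\delta(t+t^{-1})/2$. For a small fixed $r$, the boundary circles of the annulus $|\delta|/2r\leq|t|\leq2r/|\delta|$ tend to the circles $|\nu-\nu_j|=r$ about $\zeta^-$ and $\zeta^+$. On this annulus $p_T=\kappa\log t+\chi(t)$, where $\kappa$ is real and $\chi$ is holomorphic.

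Let $c'$ be the cycle around the neck. Let $c''$ run through the neck from $t=\delta e^{-i\theta}/2r$ to $t=2re^{i\theta}/\delta$, so that $\log t$ increases by $2s/\varepsilon+2\log2r+2i\theta$, and let it return outside the necks. The integral over $c''$ does not depend on $\theta$, and $\chi$ has the same mean on both circles. Averaging over $\theta\in[0,2\pi]$ gives
$$
 \int_{c''}dp_T=\kappa\Bigl(\frac{2s}{\varepsilon}+O(1)\Bigr)-\Delta_T+o(1),\qquad
 \Delta_T=p_T^0(\zeta^+)-p_T^0(\zeta^-).
$$
The left side is imaginary, so $\kappa/\varepsilon\to\re\Delta_T/(2\re s)$. Define real linear forms $l',l''$ in $T$ by
\begin{equation}\label{node}
 \Delta_T=s\,l'(T)-i\,l''(T).
\end{equation}
We obtain
$$
 \frac1\varepsilon\int_{c'}dp_T\to\pi i\,l'(T),\qquad \int_{c''}dp_T\to i\,l''(T).
$$
For the paths from $Q_1$ to $Q_2$ and to $Q_3$ outside the necks, $\U$ tends to $\bar Q_2-\bar Q_1$ and $\bar Q_3-\bar Q_1$, written in the coordinate $\zeta$. These two paths and the cycles $c_j',c_j''$ give homogeneous coordinates on $\CP^{h+1}$. After division of the $\U(c_j')$ by $\varepsilon$, the map $(d,\nu_j,s_j)\mapsto[\U]$ therefore converges to a smooth map with block triangular differential. We check that its diagonal blocks are invertible at $d=0$, and hence for small $d$.

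The points $Q_j$ lie on the unit circle, their product is $1$, and their sum is $-\bar d$. The ratio $(Q_3-Q_1)/(Q_2-Q_1)$ determines this triple smoothly up to rotation, so locally it determines $d$ smoothly. This gives the first block.

Suppose that a variation $(\dot\nu_j,\dot s)$ preserves $l'$ and $l''$. By (\ref{node}), $\dot\Delta_T=\dot s\,l'(T)$. On the right, the coefficients of $T$ and $\bar T$ have equal moduli. For $d=0$ we have $\zeta^-=e^{\pm2\pi i/3}\zeta^+$, so on the left these moduli differ by the factor $|\zeta^+|^{2}\neq1$. Hence $\dot\nu_j=0$. Also $l'\neq0$, because $\re p_T^0=\re(T(1/\zeta-\bar\zeta))$ and $1/\zeta-\bar\zeta$ is injective on the punctured disc. Hence $\dot s=0$.

So the limit map is a local diffeomorphism. By the Brouwer degree, for small $\varepsilon$ the image of $[\U]$ contains an open set. \done

If $X\in\la$ is real analytic and commutes with $g\eta g^{-1}$, then $(e^Xg,\eta)$ are again spectral data. They have the same curve and the same periods.

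\begin{lemma}\label{imm}
There are arbitrarily small such $X$ for which the frame $e^Xge^{z\eta}$ defines an immersion of the whole plane.
\end{lemma}
{\it Proof of lemma \ref{imm}.} For a real analytic function $v:\partial\Gamma_+\to\R$, let $[v]\in H^1(\Gamma_+,\R)$ be the class of the conjugate differential of its harmonic extension. Every class occurs, since an open Riemann surface carries holomorphic differentials with arbitrary periods. The $\sigma$-odd part of $H^1$ has dimension $h$. So there is an $h$-dimensional space $V$ of odd functions on which $v\mapsto[v]$ is injective. Functions of $\nu$ have zero class, so we may assume that $\tr v(\eta)=0$. Then $v(\eta)\in\la$. We take $X=gv(\eta)g^{-1}$, that is,
$$
 \Phi=ge^{v(\eta)}e^{z\eta},\qquad (z,v)\in\C\times V .
$$
The form $\omega$ of (\ref{om}) depends real analytically on $(z,v)$.

First we show that each fibre of $(z,v)\mapsto\omega$ lies in a countable union of 2-planes. Put $\chi=(\Pi B^{-1})_{00}$. Since $\Pi$ has rank one,
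$$
 \chi\cdot(B\Pi)_{00}=\Pi_{00}\tilde\Pi_{00}.
$$
Both factors on the left are holomorphic on $\Gamma_+$, apart from at most simple poles at the ramification points. So $\omega$ leaves finitely many possibilities for the divisor of $\chi$. On the boundary write $g\Pi g^{-1}=ee^*$ with $|e|=1$. From $B^{-1}=\Phi^{-1}F$ we get
$$
 |\chi|^2=e^{-2v-2\re(zk)}\,|(g^{-1}e)_0|^2\,\tilde\Pi_{00}.
$$
Suppose that $(z,v)$ and $(z',v')$ give the same $\omega$ and the same divisor. Then $v-v'+\re((z-z')k)$ is the boundary value of $\log|\chi'/\chi|$, and $\chi'/\chi$ has no zeros or poles. Hence
$$
 [v-v']+[\re((z-z')k)]\in H^1(\Gamma_+,2\pi\Z),
$$
which proves the assertion.

Now let $z$ be a branch point. By lemma \ref{dpw}, the off-diagonal blocks of $\lambda^2B\eta B^{-1}$ are $O(\lambda^3)$. So at $R$ the entries $\ell_0$, $e_0$ of its eigenvectors are $O(\lambda^3)$, and $\tilde\Pi_{00}=O(\nu^3)$. Thus $\omega$, regarded as a form on $\Gamma/\sigma$, has double zeros at $R$ and $\tau R$. By the Riemann--Roch theorem, the forms with these zeros and with at most simple poles at $P_1,P_2$ make up a space of dimension
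$$
 h-3+h^0(2R+2\tau R-P_1-P_2).
$$
The curve $\Gamma/\sigma$ has genus $h\geq3$ and carries the function $w$ of degree $3$, so it is not hyperelliptic. The dimension is therefore at most $h-2$. The reality condition and the residue at $P_1$ confine $\omega$ to a real affine space of dimension at most $h-3$.

By the constant rank theorem, every stratum of the analytic set of pairs $(z,v)$ with a branch point at $z$ has dimension at most $(h-3)+2<h$. So the projection of this set to $V$ has measure zero. \done

\subsection{Approximation of holomorphic frames}

\begin{lemma}\label{const}
Let $K$ be a finite union of disjoint closed Jordan domains with smooth boundaries. Let $\Phi_t$ be holomorphic frames near $K$, with potentials in $A+\la^+$, depending continuously on $t$ in a closed ball $\mathcal B\subset\R^d$. Then $\Phi_t$ can be approximated on $K$, uniformly in $t$, by continuous families $g_te^{z\eta_t}$, where $g_t\in\LG$ and $\eta_t\in A+\la^+$ are real analytic loops.
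\end{lemma}
{\it Proof of lemma \ref{const}.} All objects below are continuous functions of $t$, and all estimates are uniform in $t$. We omit $t$ from the notation.

{\it Polynomial potentials.} Join the components of $K$ in a chain by disjoint smooth arcs, each containing a straight segment, so that the union has connected complement. We wish to extend the potential along the arcs so that its holonomy nearly matches the values of $\Phi$ at their ends.

Let $\mathcal G\subset C(\mathcal B,\LG)$ consist of the limits of holonomies of piecewise constant potentials in $A+\la^+$ along segments of a fixed direction whose lengths tend to zero. It is a closed semigroup. For $Y\in\la^+$ it contains $e^Y=\lim_{\delta\to0}e^{\delta(A+Y/\delta)}$.

It also contains $\exp(\lambda^{-1}X)$ for $X\in\g_{-1}$. Indeed, for each $\delta$ there are $Y,Y'\in\la^+$ with $A+\lambda^{-1}X/\delta=e^{Y'}(A+Y)e^{-Y'}$. So
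$$
 \exp(\delta A+\lambda^{-1}X)=e^{Y'}e^{\delta(A+Y)}e^{-Y'}
$$
is a limit of holonomies along segments shorter than $2|\delta|$, and we let $\delta\to0$.

Since $[\g_{-1},\g_j]=\g_{j-1}$, the spaces $C(\mathcal B,\la^+)$ and $C(\mathcal B,\lambda^{-1}\g_{-1})$ generate a dense subalgebra of $C(\mathcal B,\la)$. By the Trotter product and commutator formulas, $\mathcal G$ is the whole connected group $C(\mathcal B,\LG)$. So, by changing the potential on a short segment, we can bring the holonomy of an arc arbitrarily close to any given value.

A change that is small in $L^1$ makes the extended potential continuous. Truncate its Taylor series in $\lambda$ and apply Mergelyan's theorem, with a partition of unity in $t$. We obtain an approximation of the given frame by $g\Phi$, where now
$$
 \Phi(0)=I,\qquad \xi=\Phi^{-1}\Phi_z=A+Y(z,\lambda),
$$
and $Y\in\la^+$ is a polynomial in $z$ and $\lambda$. We may assume that $g$ is real analytic, because products of exponentials of Laurent polynomials are dense.

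{\it Constant potentials.} Let $K$ lie in the disc $|z|<R_0$. We construct a nearly parallel section of $\nabla=\partial_z+\ad\xi$. Let $\pi_0$ be the projection onto block diagonal matrices. Starting from $\rho_0=[Y,A]$, define $X_n=X_n^\perp+X_n^0$, with $X_n^0$ block diagonal, by
\begin{gather*}
 X_n^\perp=-\lambda^2(\ad mD)^{-1}\rho_n,\qquad
 \partial_zX_n^0+\pi_0[Y,X_n]=0,\quad X_n^0(0)=0,\\
 \rho_{n+1}=\partial_zX_n^\perp+(1-\pi_0)[Y,X_n].
\end{gather*}
Each $\rho_n$ is off-diagonal, and each $X_n$ is twisted and entire in $z$ and $\lambda$. We have $\nabla A=\rho_0$ and $\nabla X_n=\rho_{n+1}-\rho_n$. So
$$
 X=A+X_0+\dots+X_{N-1}\quad\mbox{satisfies}\quad\nabla X=\rho_N .
$$

Fix $R_1>R_0$. For $s\leq R_1$, let $\|\cdot\|_s$ be the maximum of the Hilbert--Schmidt norm over $|z|\leq s$, $|\lambda|=r$. Constants $C$ may depend on $R_1$, but not on $r$ or $n$. The Gronwall and Cauchy inequalities give
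$$
 \|X_n\|_s\leq Cr^2\|\rho_n\|_s,\qquad
 \|\rho_{n+1}\|_{s-\delta}\leq r^2\Bigl(\frac1{|m|\delta}+C\Bigr)\|\rho_n\|_s .
$$
Take $\delta=4r^2/|m|$ and $N=\lfloor(R_1-R_0)/\delta\rfloor$. For small $r$ the factor in the second inequality is at most $1/2$. Therefore
$$
 \|X-\xi\|_{R_0}\leq C,\qquad\|\rho_N\|_{R_0}\leq Cr^{-2}2^{-N}.
$$

Put $\eta=X|_{z=0}$. We have $(\Phi X\Phi^{-1})_z=\Phi\rho_N\Phi^{-1}$ and $\|\Phi^{\pm1}\|_{R_0}\leq Ce^{R_0|m|/r^2}$. Hence
$$
 \|\Phi^{-1}\eta\Phi-X\|_{R_0}\leq \frac C{r^{2}}\exp\Bigl(\frac{|m|}{r^2}\Bigl(4R_0-\frac{\log2}{4}(R_1-R_0)\Bigr)\Bigr).
$$
For $R_1=30R_0$ this tends to zero with $r$. The function $\Psi=\Phi^{-1}e^{z\eta}$ solves
$$
 \Psi_z=(\Phi^{-1}\eta\Phi-\xi)\Psi,\qquad\Psi(0)=I.
$$
Let $G$ solve $G_z=(X-\xi)G$, $G(0)=I$. It is entire in $\lambda$, and $\|G^{\pm1}\|_{R_0}\leq C$. So $\|\Psi G^{-1}-I\|_{R_0}\to0$. By lemma \ref{loc}, the frames $e^{z\eta}$ approximate $\Phi$. \done

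\subsection{Jets}
Fix an integer $n\geq1$ and a finite set $Z=\{z_j\}$. Let $\Phi$ be a holomorphic frame near $Z$, and put $F_j=F(z_j)$. For $z$ near $z_j$ there is a Birkhoff decomposition
$$
 F_j^{-1}\Phi=\Phi_-\Phi_+,\qquad \Phi_-=I+O(\lambda^{-1}),\quad\Phi_+\in\LG^+,
$$
with $\Phi_-(z_j)=I$. The potential of $\Phi_-$ is $A+\lambda^{-1}s(z)$, where $s\in\g_{-1}$. Put
$$
 \E_j(\Phi)=\bigl[F_j|_{\lambda=1},\ s\bmod(z-z_j)^n\bigr]\in SU(3)\times_{SU(2)}(\g_{-1})^n,
$$
and $\E=(\E_j)_j$. This is a smooth gauge invariant function of $\Phi$ with values in a finite-dimensional manifold. It determines the $n$-jets of $f_\Phi$ on $Z$, because $f_\Phi=F_j|_{\lambda=1}\,f_{\Phi_-}$ near $z_j$.

We compute the variation of $\E_j$ under $\dot\Phi=X\Phi$, $X\in\la$. Write
$$
 F_j^{-1}XF_j=X^u+X^+,
$$
where $X^u$ is skew-Hermitian and $X^+\in\la^+$ has Hermitian constant term. The term $X^u$ moves $F_j|_{\lambda=1}$ by $X^u(1)$ and leaves $s$ unchanged. The term $X^+$ leaves $F_j$ unchanged and gives
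$$
 \dot s=-[mD,W_1]-[s,W_0],\qquad\mbox{where }\ \textstyle\sum W_l\lambda^l=\Phi_-^{-1}X^+\Phi_- .
$$
Each derivative in $z$ lowers the order in $\lambda$ by at most two. So terms of $X^+$ of degree greater than $2n$ do not affect $\E_j$. For $X^+=\lambda^{2p+1}Y$ we get
$$
 \dot s=(-\ad mD)^{p+1}Y\,\frac{(z-z_j)^p}{p!}+O((z-z_j)^{p+1}).
$$
Thus $X\mapsto d\E_j(X\Phi)$ is onto. It remains onto on $(1-\lambda^4)\la$, since terms of high degree can be used to make $X^+(1)=-X^u(1)$.

Let $\theta=(\theta_j)$ be a real covector at $\E(\Phi)$. For $X\in(1-\lambda^4)\la$, the number $\theta_j(d\E_j(X\Phi))$ is a real linear function of $X^+(1)$ and of finitely many Taylor coefficients of $X^+$. By the Schwarz formula, these are integrals of the Hermitian part of $F_j^{-1}XF_j$ against the kernels $(\lambda+1)/(\lambda-1)$ and $\lambda^{-l}$. Averaging over the twisting, we obtain
\begin{equation}\label{cov}
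 \theta_j(d\E_j(X\Phi))=\re\int_{|\lambda|=1}\tr(XF_jN_jF_j^{-1})\,|d\lambda|,\qquad X\in(1-\lambda^4)\la .
\end{equation}
Here $N_j$ is a twisted traceless rational matrix function that is Hermitian on the circle. Apart from $0$ and $\infty$, it has at most simple poles at $\lambda^4=1$ and no other poles. It vanishes only if $\theta_j=0$. Put
$$
 N_\theta=\sum_jF_jN_jF_j^{-1}.
$$

\begin{lemma}\label{sub}
Let $\Phi$ be a frame on a simply connected domain containing $Z$, and suppose that $f_\Phi$ is not constant.

a) Fix $\Phi(z_*)$ at a point $z_*\notin Z$, and vary the potential by polynomials in $z$ with values in $\la^+$. Then $d\E$ maps these variations onto the tangent space.

b) If $\Phi=ge^{z\eta}$ with real analytic $g\in\LG$ and $\eta\in A+\la^+$, then $N_\theta\neq0$ for every $\theta\neq0$.
\end{lemma}
{\it Proof of lemma \ref{sub}.} Put
$$
 K_j(z)=(1-\lambda^4)F(z)^{-1}F_jN_jF_j^{-1}F(z).
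$$
We first show that $\theta_j=0$ if $K_j(z)$ contains only positive powers of $\lambda$ for all $z$. Since $K_j^*=-\lambda^{-4}K_j$, in that case $K_j=\lambda C_1+\lambda^2C_2-\lambda^3C_1^*$. By (\ref{lax}), $\partial_zK_j+[U,K_j]=0$. The coefficient of $\lambda^{-1}$ gives $[D,C_1]=0$, so $C_1=0$. Then $C_2=cD$, where $c$ is constant because the eigenvalues of $K_j$ do not depend on $z$. The coefficient of $\lambda$ gives $c[U_{-1},D]=0$. As $f_\Phi$ is not constant, $c=0$. Hence $N_j=0$ and $\theta_j=0$.

a) Suppose that $\theta$ annihilates all the indicated variations. The variation $p(z)Y$ of the potential, with $Y\in(1-\lambda^4)\la^+$, gives
$$
 \dot\Phi(z)=\Bigl(\int_{z_*}^zp\,\Phi Y\Phi^{-1}dz\Bigr)\Phi(z).
$$
Join $z_*$ to small discs about the points of $Z$ by arcs that meet only at $z_*$. The $j$-th arc may pass through any given point $z\notin Z\cup\{z_*\}$. By Mergelyan's theorem, $p$ can approximate any continuous function that is supported near $z$ on this arc and vanishes on the discs and on the other arcs. So (\ref{cov}) vanishes for $X=\Phi(z)Y\Phi(z)^{-1}$. This says that $B(z)^{-1}K_j(z)B(z)$, and hence $K_j(z)$, contains only positive powers. Thus $\theta=0$.

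b) Suppose that $N_\theta=0$. The functions $N_j'=B(z_j)^{-1}N_jB(z_j)$ are meromorphic in the disc, and
$$
 \sum_je^{z_j\eta}N_j'e^{-z_j\eta}=0 .
$$
Near $\lambda=0$, let $\Pi=E_{00}+O(\lambda)$ be the eigenprojection of $\eta$ for the eigenvalue close to $-2m/(3\nu)$. Then $\eta-\frac{m}{3\nu}I+\frac m\nu\Pi$ is holomorphic. The functions $e^{c/\nu}$ with distinct $c$ are linearly independent over meromorphic germs. Multiplying the identity by $\Pi$ on one side and by $I-\Pi$ on the other, we find that each $N_j'$ commutes with $\Pi$.

Let $Y^0$ be a twisted traceless holomorphic germ commuting with $\Pi$. Let $Y\in(1-\lambda^4)\la^+$ be a polynomial that agrees with it to high order, and put $X=\Phi(z_j)Y\Phi(z_j)^{-1}$. Then
$$
 \Phi^{-1}X\Phi=e^{-(z-z_j)\eta}\,Y\,e^{(z-z_j)\eta}
$$
lies in $\la^+$ modulo $(z-z_j)^{n+1}$, so $d\E_j(X\Phi)=0$. Apply (\ref{cov}) to $Y$ and $iY$. It follows that the constant Laurent coefficient of $\tr(Y^0N_j')$ is zero.

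Since $N_j'$ commutes with $\Pi$, the same holds for every twisted traceless holomorphic germ $Y^0$: replacing $Y^0$ by $\Pi Y^0\Pi+(I-\Pi)Y^0(I-\Pi)$ does not change the trace. So $N_j'=O(\lambda)$. Conjugation by $e^{(z-z_j)\eta}$ preserves this property for matrices commuting with $\Pi$. Hence $K_j(z)$ contains only positive powers, and $\theta=0$. \done

The next lemma prescribes the eigenlines of the future spectral data on the unit circle.

\begin{lemma}\label{iso}
Let $\Phi$ be as in lemma \ref{sub} b). There are a real analytic unitary loop $S\in\la$ with $S^3=i\nu^{-l}I$, $l\equiv1\pmod{12}$, and a finite-dimensional real space $\mathcal X\subset\la$ of real analytic loops commuting with $S$, such that $X\mapsto\E(e^X\Phi)$ is a local diffeomorphism at $0\in\mathcal X$.
\end{lemma}
{\it Proof of lemma \ref{iso}.} The loop $S_0=\lambda^{-1}(E_{10}+iE_{02})+E_{21}$ is unitary, and $S_0^3=i\nu^{-1}I$. Exponentials of skew-Hermitian Laurent polynomials in $\la$ take arbitrary values in $SU(3)$ at finitely many points of the circle with distinct $w$. Conjugating $S_0$ by such an exponential, we obtain a loop $S_1$ such that the centralizers of its values span $sl(3,\C)$.

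Let $\pi_\mu$ be the orthogonal projection onto the centralizer of $S_1(\mu)$. As $l\to\infty$, the quadratic forms
$$
 \theta\mapsto\int|1-\lambda^4|^2\,|\pi_{\lambda^l}N_\theta(\lambda)|^2\,|d\lambda|
$$
converge to
$$
 \theta\mapsto\frac1{2\pi}\iint|1-\lambda^4|^2\,|\pi_{\mu}N_\theta(\lambda)|^2\,|d\mu|\,|d\lambda|.
$$
The limit is positive definite by lemma \ref{sub} b). Fix $l\equiv1\pmod{12}$ for which the first form is positive definite, and put
$$
 S(\lambda)=S_1(\lambda^l),\qquad X_\theta=|1-\lambda^4|^2\,\pi_{\lambda^l}N_\theta .
$$
The loop $X_\theta$ is real analytic, lies in $(1-\lambda^4)\la$ and commutes with $S$. By (\ref{cov}), $\theta(d\E(X_\theta\Phi))>0$ for $\theta\neq0$. So we can take $\mathcal X=\{X_\theta\}$. \done

\subsection{Hamiltonian-minimal Lagrangian tori}
We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\beta=ax+by$ with $(a,b)\neq(0,0)$, let $\D\subset\C$ be any open set, and let $f\in\HML(\D)$ be constant on no component of $\D$. Then $f$ is a limit, in $C^\infty$ on compact sets, of doubly periodic maps from $\HML(\C)$ if and only if it extends to a map in $\HML(\hat\D)$.

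In that case, for any lattice $\Lambda\subset\C$, the approximating maps can be chosen of the form (\ref{phi}), with smooth spectral curves of arbitrarily large genus and with full period lattices similar to $\Lambda$. In addition, either one of the following properties can be required:

(i) the approximating maps are immersions of the whole plane;

(ii) they have the same $n$-jets as $f$ at all points of $Z$, where $n$ and the finite set $Z\subset\D$ are given arbitrarily.
\end{theorem}
{\it Proof of theorem \ref{main}.} Necessity is lemma \ref{ext}. Suppose that $f$ extends to $\hat\D$. By lemma \ref{dpw}, $f=f_\Phi$ for a frame on $\hat\D$ with potential in $A+\la^+$. Any compact subset of $\D$, together with $Z$, lies in the interior of a set $K\subset\hat\D$ as in lemma \ref{const}.

Apply lemma \ref{sub} a) on each component. We get a family $\Phi_t$ with $\Phi_0=\Phi$, defined on an arbitrarily small ball, such that $t\mapsto\E(\Phi_t)$ is a diffeomorphism onto a neighborhood of $\E(\Phi)$. Approximate this family by lemma \ref{const}. By the Brouwer degree, one member
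$$
 \Phi^1=g^1e^{z\eta^1}
$$
of the approximating family satisfies $\E(\Phi^1)=\E(\Phi)$. Up to gauge it is as close to $\Phi$ on $K$ as we wish. In particular, $f_{\Phi^1}$ is not constant. Fix it, and take $S$ and $\mathcal X$ from lemma \ref{iso}.

The eigenvalues of $S$ are distinct, so $\ad S$ is invertible on its image in $\la$. By the implicit function theorem, for every $S'\in\la$ close to $S$ there is a unique small $Y$ in this image such that $e^YS'e^{-Y}$ commutes with $S$. This conjugate of $S'$ is then normal. The same equation determines $Y$ at each point of the circle, so $Y$ is real analytic in $\lambda$ if $S'$ is.

Choose a Laurent polynomial $L\in\la$ close to $(g^1)^{-1}Sg^1$, and put
$$
 \eta=\eta^1+C\lambda^ML,\qquad M\in4\Z .
$$
Multiplication by $\lambda^{-M}$ preserves the norm. So, for large $C$, the loop
$$
 S'=C^{-1}\lambda^{-M}g^1\eta(g^1)^{-1}
$$
is close to $S$, uniformly in $M$. Then $g=e^Yg^1$ is close to $g^1$, and $g\eta g^{-1}$ commutes with $S$. Thus 3) holds.

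Now fix $L$ and $C$, and let $M\to\infty$. Then $\eta\in A+\la^+$. The eigenvalues of $S'$ are close to the cube roots of $i\nu^{-l}$, so 1) holds with $h=3M/2-l+1$. On the circle $|\lambda|=1/2$ we have $\eta\to\eta^1$. By lemma \ref{loc}, the frames $e^{z\eta}$ approximate $e^{z\eta^1}$ on $K$.

Fix a large $M$, perturb $\eta$ by lemma \ref{dense}, and adjust $Y$ accordingly. We obtain spectral data $(g,\eta)$ for which $ge^{z\eta}$ is, up to gauge, as close to $\Phi^1$ on $K$ as we wish. By theorem \ref{ba}, the corresponding map has the form (\ref{phi}), and its period lattice is similar to $\Lambda$. Lemma \ref{imm} now gives (i).

For (ii), note that every $X\in\mathcal X$ commutes with $g\eta g^{-1}$, because both commute with $S$. So $(e^Xg,\eta)$ are spectral data with the same period lattice. On a small ball in $\mathcal X$, fixed before the choice of $L$, the map $X\mapsto\E(e^Xge^{z\eta})$ is uniformly close to the diffeomorphism $X\mapsto\E(e^X\Phi^1)$. By the Brouwer degree, it takes the value $\E(\Phi^1)=\E(\Phi)$. This gives (ii). \done

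\section{Examples}
\subsection{Surfaces that are locally limits of tori}

\begin{corollary}
Let $p$ be a point of an immersed $\HML$-surface in $\CP^2$. Some neighborhood of $p$ is a $C^\infty$ limit of pieces of immersed $\HML$-tori if and only if $p$ is not an isolated zero of the mean curvature.
\end{corollary}
Indeed, the form $\partial\beta$ is holomorphic. If $H(p)\neq0$, there is a conformal coordinate with $\beta=x$, and theorem \ref{main} applies.

If $H$ vanishes near $p$, the proof of lemma \ref{dpw}, without the final normalization, gives a frame with potential $\xi\in\lambda^{-1}\g_{-1}+\la^+$. As $m\to0$, the potentials $\lambda^{-2}mD+\xi$ define non-minimal surfaces converging to the given one. Theorem \ref{main} applies to each of them.

Finally, an isolated zero of the harmonic form $d\beta$ has non-zero index and so survives small perturbations. On a torus, however, $d\beta$ vanishes either everywhere or nowhere.

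\subsection{Tori through given points}

\begin{corollary}
Let finitely many points of $\CP^2$ be given, with a Lagrangian tangent plane at each of them. Every elliptic curve admits a weakly conformal non-minimal $\HML$-map that passes through these points and is immersed there with the given tangent planes.
\end{corollary}
The group $U(3)$ is transitive on Lagrangian tangent planes. Take for $\D$ a union of disjoint discs carrying suitably placed copies of one immersed piece, and apply theorem \ref{main} (ii) with $n=1$.

\subsection{Tori with branch points}
The potential
$$
 A+\lambda^{-1}(z-z_j)^{n_j}(E_{10}+iE_{02})
$$
defines near $z_j$ a map for which $|df|$ is comparable to $|z-z_j|^{n_j}$. So $z_j$ is a branch point of order $n_j$. Place finitely many such maps on disjoint discs, with distinct values at the centres. Theorem \ref{main} (ii) with $n>\max n_j$ then answers the question raised in \cite[\S3.2]{HM}.

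\begin{corollary}
For any positive integers $n_1,\dots,n_k$, every elliptic curve admits a weakly conformal non-minimal $\HML$-map to $\CP^2$ that has a smooth spectral curve and has $k$ distinct branch points of orders $n_1,\dots,n_k$ (and possibly others).
\end{corollary}

\end{document}
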